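\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\ext}{\operatorname{ext}}
\newcommand{\sides}{\operatorname{sides}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short construction of nonpolygonal limit shapes\\
in i.i.d.\ first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Damron and Hochman that the limit
shape of i.i.d.\ first-passage percolation on $\Z^2$ can have infinitely many
extreme points, spread as densely as desired along its boundary. It suffices
to use the weights $1$ and $2$, with $1$ rare. The proof needs neither
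oriented percolation nor the Cox--Kesten continuity theorem, and it gives
nonatomic examples with the same properties.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $[1,2]$, and attach independent weights
$\tau_e$ of law $\mu$ to the nearest-neighbor edges of $\Z^2$. All paths will
be self-avoiding. The total weight of a path $\gamma$ is denoted by
$\tau(\gamma)$. The \emph{passage time} $\tau(x,y)$ is the least weight of a
path from $x$ to $y$, and a path attaining it is a \emph{geodesic}. We write
$\|\cdot\|$ for the $\ell^1$ norm. At large distances $\tau$ is described by
the shape theorem.

\begin{theorem}[Cox and Durrett \cite{CD}]\label{thm:shape}
There is a deterministic norm $g=g_\mu$ on $\R^2$, invariant under reflection
in the axes, such that almost surely $\tau(0,x)=g(x)+o(\|x\|)$ as
$x\to\infty$ in $\Z^2$.
\end{theorem}

The unit ball $B_\mu$ of $g$ is the \emph{limit shape}. Let $\ext(B_\mu)$ be
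its set of extreme points and $\sides(B_\mu)$ their number, which is finite
exactly when $B_\mu$ is a polygon. We call $\ext(B_\mu)$
\emph{$\varepsilon$-dense} if every point of $\partial B_\mu$ is at distance
less than $\varepsilon$ from it. The first nonpolygonal limit shapes were
found by Damron and Hochman \cite{DH}. This note proves their main theorem in
the following form, where $\mu_p=p\delta_1+(1-p)\delta_2$.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. If $\mu=\mu_p$ and $p>0$ is small enough, then
$\sides(B_\mu)=\infty$ and $\ext(B_\mu)$ is $\varepsilon$-dense in
$\partial B_\mu$. Both conclusions also hold for some nonatomic $\mu$ on
$[1,2]$.
\end{theorem}

This contains \cite[Theorem 1.2]{DH}, which in the nonatomic case gives
$\sides(B_\mu)>1/\varepsilon$. Our shapes lie between the $\ell^1$ balls of
radii $1/2$ and $1$, so the density is not an effect of scaling.

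The construction in \cite{DH} perturbs a measure infinitely many times, each
time shortening the flat edge of Durrett and Liggett \cite{DL}. The induction
is brief, but it has three substantial inputs: Marchand's identification of
the flat edge \cite{Mar}, the strict monotonicity and continuity of the speed
of oriented percolation \cite{Dur}, and the continuity of $B_\mu$ under weak
convergence \cite{CK,Kes}. Auffinger and Damron \cite{AD}, again using
Marchand's theorem, showed that every nondegenerate measure in the
Durrett--Liggett class has a nonpolygonal shape. Dembin, Elboim and Peled
\cite{DEP} obtained arbitrarily many sides for nearly constant weights. A
recent manuscript of OpenAI \cite{OAI} proves, by much longer arguments, that
the shape is differentiable for Gamma weights and strictly convex for
exponential weights. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS}
carried the differentiability proof over to last-passage percolation with
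general weights.

We use none of these results. Apart from textbook probability, we quote only
Theorem~\ref{thm:shape} and Hammersley's law of large numbers for increasing
subsequences. Theorem~\ref{thm:main} follows quickly from two independent
statements.

\begin{theorem}\label{thm:polygon}
Suppose that $1$ is in the support of $\mu$ and that $g_\mu(x)>\|x\|$ for all
$x\ne0$. Then $B_\mu$ is not a polygon.
\end{theorem}

The strategy of the proof is the one by which corners are excluded in
\cite[Part I]{OAI}. One compares weights with two supporting functionals,
makes independent trials in parallel strips, selects a characteristic length,
and counts paths in the manner of Kesten \cite{Kes80}. Our contribution is to
carry this out at a single scale. One inequality between expectations
(Claim~\ref{cl:gain}) handles paths with arbitrary endpoints, and replaces
both the oriented percolation construction and the nested grids of
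\cite{OAI}. It tolerates exponentially long strips, so their change of
measure is not needed either. We use the flat sides of the hypothetical
polygon, and do not claim differentiability.

\begin{theorem}\label{thm:expansion}
There is a constant $c>0$ such that, for all positive integers $a$ and $b$,
\[
g_{\mu_p}(a,b)=2(a+b)-c\sqrt{pab}+o(\sqrt p)\qquad\text{as }p\to0.
\]
\end{theorem}

For the weights $0$ and $1$ this expansion is due to Basdevant, Gou\'er\'e
and Th\'eret \cite{BGT}, who treat every dimension. Like them we couple the
weights to a Poisson process. In Section~\ref{sec:expansion} a single
first-moment bound controls the errors in both directions.

\section{Background on passage times}

Clearly $\|x\|\le g(x)\le2\|x\|$ on $\R^2$, and subadditivity gives
\begin{equation}\label{eq:mean}
\E\,\tau(x,y)\ge g(y-x)\qquad(x,y\in\Z^2).
\end{equation}
We need two standard lemmas, and include their proofs. The first is a weak
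form of Kesten's upper tail bound for bounded weights \cite[Section 5]{Kes}.

\begin{lem}\label{lem:upper}
Fix $M>0$, and let $Z_n$ be the maximum of $\tau(x,y)-g(y-x)$ over sites with
$\|x\|\le e^{Mn}$ and $\|y-x\|\le n$. Then $\E Z_n=o(n)$.
\end{lem}

\begin{proof}
Let $\eta>0$. Since $0\le Z_n\le n$, by a union bound it suffices to show that
$\PP(\tau(0,y)>g(y)+7\eta n)$ decays faster than every exponential in $n$,
uniformly in $\|y\|\le n$.

By Theorem~\ref{thm:shape}, there is an integer $q>1/\eta$ with
$\E\,\tau(0,z)\le g(z)+\eta q$ for all sites $z$ of norm $q$. Each $y$ is
within $\eta n+q$ of $kz$ for some such $z$ and some integer $0\le k\le n/q$.
The variable $\tau(jz,(j+1)z)$ is at most $2q$, so it depends only on edges
within $2q$ of $jz$. Hoeffding's inequality, applied to each residue class of
$j$ modulo $5$, gives
\[
\PP\Bigl(\sum_{0\le j<k}\tau(jz,(j+1)z)>g(kz)+2\eta n\Bigr)\le5e^{-\kappa n},
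\qquad \kappa=\kappa(\eta,q)>0.
\]
Form the same sum along $N$ fixed lattice translates of the line $\R z$,
pairwise more than $4q$ apart. These sums are independent, and each bounds
$\tau(0,kz)$ from above up to an additive constant. So for large $n$ the
probability in question is at most $(5e^{-\kappa n})^N$, and $N$ is arbitrary.
\end{proof}

A \emph{path event} is an event of the form
$\{\tau(\gamma)\le f(\gamma)\text{ for some }\gamma\in\Gamma\}$, where the
family of paths $\Gamma$ and the function $f$ are deterministic. Such a
$\gamma$ is a \emph{witness}. Finite unions of path events are path events.

\begin{lem}[van den Berg and Kesten \cite{BK}]\label{lem:BK}
The probability that path events $F_1,\dots,F_m$ have edge-disjoint witnesses
is at most $\prod_j\PP(F_j)$.
\end{lem}

\begin{proof}
We may assume that the families are finite. Evaluate $F_j$ in its own copy
$\tau^j$ of the weights. Start with all copies equal, and make them
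independent one edge $e$ at a time. At most one of the disjoint witnesses uses
$e$. So, given the other weights, the event that they exist has the form
$\bigcup_j\{\tau^j_e\le b_j\}$ with $b_j\in[-\infty,\infty]$. Its probability
is $\max_j\PP(\tau_e\le b_j)$ before the change, and at least this afterwards.
At the end the $F_j$ are independent.
\end{proof}

Finally, a \emph{chain} is a sequence of points of $\R^2$ that increases in
both coordinates.

\begin{theorem}[Hammersley \cite{Ham}]\label{thm:ham}
There is $c_0\in(0,\infty)$ with the following property. For $a,b,r>0$, let
$\Lambda_n$ be the largest size of a chain in $[0,na]\times[0,nb]$ formed by
points of a Poisson process of intensity $r^2$. Then
$\Lambda_n/n\to c_0r\sqrt{ab}$ in probability.
\end{theorem}

The case $a=b=r=1$ is an application of subadditivity, and rescaling the two
axes gives the rest. We do not need the value of $c_0$.

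\section{Proof of Theorem \ref{thm:main}}

Assume Theorems \ref{thm:polygon} and \ref{thm:expansion}. Fix an integer
$k>\max(8,12/\varepsilon)$ and put $v_j=(j,k-j)$ for $0<j<k$. The function
$\sqrt{ab}$ is strictly superadditive on nonparallel vectors with positive
coordinates. Hence, for $\mu=\mu_p$ with $p$ small,
\begin{equation}\label{eq:strict}
g(v_j)>3k/2\quad(0<j<k),\qquad
g(v_j+v_{j+1})<g(v_j)+g(v_{j+1})\quad(0<j<k-1).
\end{equation}
To obtain a nonatomic measure, move each weight toward $3/2$ by an independent
amount uniform on $[0,\eta]$. This changes $g$ by a factor between $1-\eta$
and $1+\eta$, so \eqref{eq:strict} persists for small $\eta$, and $1$ remains
in the support. Let $\mu$ be either of the two measures.

Consider a point $x$ of the closed first quadrant with $\|x\|=k$. It is within
distance $2$ of some $v_j$, so $g(x)>3k/2-4>\|x\|$. By symmetry and
Theorem~\ref{thm:polygon}, $\sides(B_\mu)=\infty$.

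By \eqref{eq:strict}, $g$ is not linear on the cone spanned by $v_j$ and
$v_{j+1}$. So each segment $[v_j,v_{j+1}]$ contains a point $y$ with
$y/g(y)\in\ext(B_\mu)$. One of these points satisfies $\|x-y\|\le4$, and then
\[
\Bigl\|\frac{x}{g(x)}-\frac{y}{g(y)}\Bigr\|
\le\frac{\|x-y\|+|g(x)-g(y)|}{k}\le\frac{12}{k}<\varepsilon .
\]
By symmetry, $\ext(B_\mu)$ is $\varepsilon$-dense. \qed

\section{Proof of Theorem \ref{thm:polygon}}

Suppose that $B_\mu$ is a polygon. Choose $u=(1,\theta)$ on the ray through
one of its vertices, and put $u_n=(n,\lfloor\theta n\rfloor)$. The two sides
at this vertex determine distinct linear functionals $\ell_1,\ell_2\le g$,
with $\ell_i=g$ on the cone over the $i$th side. In particular
$\ell_1(u)=\ell_2(u)=g(u)$. For a path $\gamma$ from $x$ to $y$, define the
\emph{excesses}
\[
S_i(\gamma)=\tau(\gamma)-\ell_i(y-x),\qquad S_i(x,y)=\tau(x,y)-\ell_i(y-x).
\]
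Excess is additive along a path, and each edge contributes at most $4$ in
absolute value. By \eqref{eq:mean}, $\E S_i(x,y)\ge0$.

We will find a scale at which paths of substantially negative excess are rare,
and crossings of small excess are rare too. A Peierls argument then shows that
a positive combination of $S_1$ and $S_2$ grows linearly along geodesics from
$0$ to $u_n$, whereas both are $o(n)$.

Below, the constants $C,C_0,C_1$ and those in $O(\cdot)$ depend only on $\mu$
and $u$. The functional $t=\ell_1-\ell_2$ has kernel $\R u$, and
$|t(x)|\le4\|x\|$. For a large integer $h$, consider the strip
\[
P=\{x\in\R^2:|t(x)|\le60h\}.
\]
\emph{Column $n$} is the set of sites with first coordinate $n$. A site of
$2P$ in column $n$ equals $nu+O(h)$. For a path $\gamma$ in $P$ from column
$a$ to column $b$ we thus have $S_i(\gamma)\ge-(b-a)g(u)-O(h)$, and so
\begin{equation}\label{eq:back}
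S_i(\gamma)\le51h\quad\Longrightarrow\quad b\ge a-Ch.
\end{equation}

Let $M\ge1$ and $\delta\in(0,1/3)$ be constants, to be chosen independently of
$h$. For $i=1,2$ define
\[
A_i(n)=\{\text{some path in $P$ from column $0$ to column $n$ has }S_i\le h\}.
\]
Let $L$ be the largest integer not exceeding $e^{Mh}$ such that
\begin{equation}\label{eq:L}
\PP(A_i(n))\ge\delta\qquad\text{for }0\le n<L\text{ and }i=1,2.
\end{equation}
A horizontal path always witnesses $A_i(n)$ when $n\le h/4$, so $L>h/4$. Put
\[
G_i=\{\text{some path in $P$ from a column in $[0,L)$ to a column $\le L$ has }
S_i\le-3h\}.
\]

\begin{claim}\label{cl:gain}
For large $h$ we have $\PP(G_i)<\delta$ for $i=1,2$.
\end{claim}

\begin{proof}
Suppose that $\PP(G_i)\ge\delta$. We produce deterministic sites $x,y$ with
$\E S_i(x,y)<0$.

Take a site $z$ in the interior of the cone where $\ell_i=g$; then $t(z)\ne0$.
Call $2P+jhz$ \emph{lane $j$}, for $j\in\Z$, and number its columns relative
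to $jhz$. Replace $z$ by a fixed multiple, so that the lanes are disjoint and
the cone contains the ball of radius $C_0$ about $z$. Here $C_0$ is the
constant in \eqref{eq:gap} below, which does not depend on $z$. The lanes
carry i.i.d.\ configurations.

Let $J\ge0$ be the first lane in which the translate of $G_i$ occurs. Take its
first witness in a fixed enumeration of paths, and say that it runs from
column $a$ to column $b$. Put $b'=\max(b,1)$, so that $b'=b+O(h)$ by
\eqref{eq:back}. Both $a$ and $L-b'$ lie in $[0,L)$. Let $J^-$ be the last
lane before $0$ containing a path with $S_i\le h$ from column $0$ to column
$a$. Let $J^+$ be the first lane after $J$ containing a path with $S_i\le h$
from column $b'$ to column $L$.

Given lanes $0,\dots,J$, the trials in these two searches are independent.
Each succeeds with probability at least $\delta$, by \eqref{eq:L} and the
inclusion $u_{b'}+P\subseteq2P$. So $N=J^+-J^-$ is stochastically dominated by
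a sum of three independent geometric variables of parameter $\delta$.

Fix an integer $K\ge1$, and put $x=-Khz$ and $y=u_L+Khz$. Travel from $x$ to
$y$ by way of the three paths in lanes $J^-$, $J$ and $J^+$. Their total
excess is at most $h-3h+h=-h$. Four gaps remain. The two ends of a gap have
the same relative column up to $O(h)$, so its displacement has the form
\begin{equation}\label{eq:gap}
jhz+w,\qquad\|w\|\le C_0h,
\end{equation}
where $j$ is the difference between the lane numbers.

If $N<K$, then $1\le j\le2K$ for all four gaps. Their displacements then lie
in the cone where $\ell_i=g$ and have norm $O(Kh)$, and they start within
$O(e^{Mh}+Kh)$ of the origin. So each gap has excess at most $Z_{C_1Kh}$, in
the notation of Lemma~\ref{lem:upper}. If $N\ge K$, then $|j|\le2N$, and each
gap has excess $O(Nh)$. Therefore
\[
\E S_i(x,y)\le-h+4\,\E Z_{C_1Kh}+Ch\,\E\bigl[N\mathbf 1_{\{N\ge K\}}\bigr].
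\]
Choose $K$, independently of $h$, so that the last term is at most $h/2$. The
middle term is $o(h)$ by Lemma~\ref{lem:upper}. For large $h$ the right side
is negative, a contradiction.
\end{proof}

\begin{claim}\label{cl:cross}
For a suitable $M$ and all large $h$, we have $\PP(A_i(L))<\delta$ for some
$i$.
\end{claim}

\begin{proof}
Choose $\eta>0$ with $(1+\eta)\|u\|<g(u)$. Take a monotone path through
$u_0,u_1,\dots$, and cut it at $u_{dh},u_{2dh},\dots$, where $d$ is a fixed
integer. If $d$ is large, any of these stretches whose weights are all at most
$1+\eta$ has $S_1\le-3h$. Since $\mu([1,1+\eta])>0$, we can choose $M$ so that
each stretch has this property with probability at least $e^{-(M-1)h}$.

If $L=\lfloor e^{Mh}\rfloor$, the first $\lfloor L/(dh)\rfloor$ stretches are
independent trials for $G_1$, and $\PP(G_1)$ is close to $1$ for large $h$.
This contradicts Claim~\ref{cl:gain}. So $L<\lfloor e^{Mh}\rfloor$, and the
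claim follows from the maximality of $L$.
\end{proof}

Fix $h$ for which both claims hold, and label the functionals so that
$\PP(A_1(L))<\delta$. The path event $F=G_1\cup G_2\cup A_1(L)$ then has
probability less than $3\delta$.

Cut any path from $0$ into consecutive \emph{pieces}, as follows. A piece that
starts in a column of $[kL,(k+1)L)$ ends as soon as
\begin{enumerate}
\item[(1)] its excesses satisfy $\min(S_1,S_2)\le-3h$, or
\item[(2)] its excesses satisfy $\max(S_1,S_2)\ge50h$, or
\item[(3)] it reaches column $(k+1)L$.
\end{enumerate}
Its \emph{type} is the first condition in this list that holds at its end. An
unfinished remainder may be left over. A piece is \emph{bad} if it has type
(1), or if it has type (3), starts in column $kL$ and satisfies $S_1\le h$.
Every initial segment of a piece or of the remainder satisfies
\begin{equation}\label{eq:piece}
-4h\le S_1,S_2\le51h .
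\end{equation}

\begin{claim}\label{cl:peierls}
If $\delta$ is small enough, then almost surely, for all large $m$, every path
from $0$ with $m$ pieces has fewer than $m/100$ bad ones.
\end{claim}

\begin{proof}
To a piece starting at $x$, with $k$ as above, assign an \emph{anchor}
$v\in\{kL\}\times h\Z$ with $|t(x-v)|\le2h$. For the first piece take $v=0$.
By \eqref{eq:piece}, $t$ stays within $55h$ of $t(x)$ along the piece. So the
piece lies in $v+P$, and if it is bad it witnesses the translate of $F$ by $v$.

The next anchor $v'$ satisfies $|t(v'-v)|\le59h$. By \eqref{eq:back} and
$L>h/4$, it lies in a column $k'L$ with $k'=k+O(1)$. Hence, given $v$, there
are at most $Q$ possibilities for $v'$, where $Q$ does not depend on $h$, $M$
or $\delta$.

The pieces are edge-disjoint. Sum over the anchors and the set of bad indices,
and apply Lemma~\ref{lem:BK}. The assertion fails for a given $m$ with
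probability at most $Q^m2^m(3\delta)^{m/100}$. This is summable for small
$\delta$, and the Borel--Cantelli lemma applies.
\end{proof}

It remains to add up $S=5S_1+S_2$ over the pieces. By \eqref{eq:piece},
$S\ge-24h$ on every piece and on the remainder, and $S\ge30h$ on pieces of
type (2). A piece of type (3) that starts in column $kL$ and is not bad has
$S\ge5h-4h=h$. A piece of type (3) that starts elsewhere must directly follow
one of type (1) or (2), and we group these two together. Every other piece
forms a group by itself.

A group without a bad piece now contributes at least $h$ per piece, and any
other group falls short of this by at most $50h$. So a path with $m$ pieces,
fewer than $m/100$ of them bad, has
\[
S\ge mh-50h\cdot\frac{m}{100}-24h=\Bigl(\frac m2-24\Bigr)h .
\]
A path from $0$ to $u_n$ has $m>n/L-1$ pieces. By Claim~\ref{cl:peierls}, the
value of $S$ on a geodesic from $0$ to $u_n$ almost surely grows at least
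linearly in $n$. But this value is $6\tau(0,u_n)-6ng(u)+O(1)$, which is $o(n)$
by Theorem~\ref{thm:shape}. This contradiction proves the theorem. \qed

\section{Proof of Theorem \ref{thm:expansion}}\label{sec:expansion}

The $\ell^1$ balls of radius $1/2$ about the midpoints of the edges tile the
plane. Take a Poisson process of intensity $r^2$. Give an edge weight $1$ if
its tile contains a Poisson point, and weight $2$ otherwise. The weights are
i.i.d.\ with law $\mu_p$, where $p=1-e^{-r^2/2}\sim r^2/2$.

Fix $R>2$, and call a vector \emph{thin} if one of its coordinates has
absolute value at most $R$. For a sequence $z_1,\dots,z_k$ of distinct Poisson
points, put $z_0=0$. Let $V$ be the sum of the norms of the steps
$z_j-z_{j-1}$, and let $s$ be the number of thin steps. The expected sum of
$e^{Rs-4rV}$ over all sequences of length $k$ is
\[
\Bigl(r^2\int_{\R^2}e^{R\mathbf 1\{z\text{ thin}\}-4r\|z\|}\,dz\Bigr)^k
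\le\Bigl(\frac14+2Re^Rr\Bigr)^k\le2^{-k},
\]
once $r$ is small in terms of $R$. The sum over all finite sequences is then
almost surely finite. Hence there is a finite random $W$ such that every
sequence satisfies
\begin{equation}\label{eq:thin}
s\le4rV/R+W .
\end{equation}

Let $x=(na,nb)$ and $D=\|x\|$. We compare $2D-\tau(0,x)$ with the quantity
$\Lambda_n$ of Theorem~\ref{thm:ham}.

First take a longest chain in $[0,na]\times[0,nb]$; it has $V\le D$. Delete
the endpoint of each thin step, and then the last remaining point, if there is
one. The surviving points are separated from one another, and from $0$ and
$x$, by more than $2$ in each coordinate. So an up-right path from $0$ to $x$
passes through all their edges, and \eqref{eq:thin} gives
\begin{equation}\label{eq:lower}
2D-\tau(0,x)\ge\Lambda_n-4rD/R-W-1 .
\end{equation}

Conversely, take a geodesic from $0$ to $x$ with $m$ edges, $k$ of which have
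weight $1$. Since $m\ge D$ and $k\le\tau(0,x)=2m-k\le2D$, we have
\[
2D-\tau(0,x)\le k\le 2D,\qquad m\le D+k/2 .
\]
Choose Poisson points $z_1,\dots,z_k$ in the tiles of these $k$ edges, in
order. The steps of the sequence $0,z_1,\dots,z_k,x$ have total norm at most
$m+k\le D+2k\le5D$.

Say that a step \emph{advances horizontally} if its projection to the first
axis covers a point of $(0,na]$ that no earlier step covers. Define vertical
advance in the same way, using $(0,nb]$. The horizontal lengths of the
horizontally advancing steps sum to at least $na$, and the vertical lengths of
the vertically advancing steps to at least $nb$. All the other horizontal and
vertical lengths therefore sum to at most $2k$. It follows that at least
$k-s-2k/R$ of the first $k$ steps advance in both directions.

The endpoint of such a step exceeds all earlier points in both coordinates,
and those earlier points are below $x$ in both coordinates. So these
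endpoints, except possibly the last, form a chain in the rectangle. By
\eqref{eq:thin},
\begin{equation}\label{eq:upper}
(1-2/R)\bigl(2D-\tau(0,x)\bigr)\le(1-2/R)k\le\Lambda_n+20rD/R+W+1 .
\end{equation}

Divide \eqref{eq:lower} and \eqref{eq:upper} by $rn$ and let $n\to\infty$. By
Theorems \ref{thm:shape} and \ref{thm:ham}, for all small $r$,
\[
c_0\sqrt{ab}-\frac{4(a+b)}R\le\frac{2(a+b)-g_{\mu_p}(a,b)}{r}
\le\frac{c_0\sqrt{ab}+20(a+b)/R}{1-2/R}.
\]
Letting $r\to0$ and then $R\to\infty$ proves the theorem, with
$c=\sqrt2\,c_0$. \qed

\end{document}
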